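\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Existence of two-dimensional fully localised solitary waves in magnetised plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we prove that two standard fluid models of a magnetised plasma have smooth
travelling waves which depend upon two spatial variables and decay to a uniform state in every
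direction of the plane. Such waves have been predicted since the 1970s on the basis of the
Kadomtsev-Petviashvili (KP-I) and Zakharov-Kuznetsov equations. For the compressible ideal
Hall-magnetohydrodynamic equations with an arbitrary oblique background field we construct slow
magnetosonic waves at every positive temperature and fast magnetosonic waves in a cold plasma.
To leading order both are depressions of the magnetic field with the profile
$$Q(X_1,X_2)=12\frac{3-X_1^2+X_2^2}{(3+X_1^2+X_2^2)^2}.$$
For the magnetised Euler-Poisson system with warm ions and a sufficiently oblique field we
construct ion-acoustic waves modelled on the Zakharov-Kuznetsov ground state.

The steady equations are cast as Euler-Lagrange systems and solved in norms adapted to the length
scales of the model equations. The variational structure compensates for the absence of a
transverse reflection symmetry, and streamline coordinates remove a loss of derivatives in the
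cold case.
\end{abstract}

\section{Introduction}

\subsection{The plasma equations}

The \emph{Hall-magnetohydrodynamic (Hall-MHD) equations} describe the density $\rho$, velocity $u$
and magnetic field $B$ of an ideal quasineutral plasma. With the ion inertial length and the
Alfv\'{e}n speed as units they read
\begin{align}
&\rho_t+\dv(\rho u)=0, \qquad \rho(u_t+u\cdot\nabla u)+\nabla p(\rho)=\curl B\times B,
\label{Hall 1}\\
&B_t=\curl\big((u-\rho^{-1}\curl B)\times B\big), \qquad \dv B=0. \label{Hall 2}
\end{align}
Electrostatic motions of the ions in a constant magnetic field with direction $B_0$ are governed
by the \emph{magnetised Euler-Poisson system}
\begin{equation}
\rho_t+\dv(\rho u)=0, \quad
u_t+u\cdot\nabla u+\nabla h(\rho)+\nabla\phi=\Omega\,u\times B_0, \quad
\Delta\phi=\e^\phi-\rho, \label{EP}
\end{equation}
in which $\phi$ is the electric potential, $\Omega>0$ is the ratio of the ion cyclotron and plasma
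frequencies and $h(\rho)=\int_1^\rho p'(a)a^{-1}\,\dd a$. In both models we suppose that the
pressure $p$ is smooth near $\rho=1$, with
$$\beta:=p'(1)\geq0, \qquad \Gamma:=p''(1)+2p'(1)\geq0;$$
isothermal, polytropic and cold ($p\equiv0$) plasmas are thus included.

We consider solutions which are independent of the third spatial variable $z$ (the vectors $u$ and
$B$ retain all three components), with an \emph{oblique} background field
$$B_0=(\alpha,0,\gamma), \qquad \alpha,\gamma>0, \quad \alpha^2+\gamma^2=1.$$
A \emph{fully localised solitary wave} with speed $c$ is a non-constant solution which is a
function of $(x+ct,y)$ and for which $(\rho-1,u,B-B_0)$, respectively $(\rho-1,u,\phi)$, belongs
to $H^\infty(\R^2)=\bigcap_r H^r(\R^2)$.

The expectation that such waves exist rests upon two long-wave models. The first is the KP-I
equation of Kadomtsev \& Petviashvili \cite{KP}, whose steady form
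\begin{equation}
\partial_{X_1}^2(\partial_{X_1}^2Q-Q+Q^2)-\partial_{X_2}^2Q=0 \label{KP}
\end{equation}
has the `lump' solution
$$Q_{\mathrm{KP}}(X)=12\frac{3-X_1^2+X_2^2}{(3+X_1^2+X_2^2)^2},$$
found numerically by Petviashvili \cite{Petviashvili} and explicitly by Manakov \emph{et al.}
\cite{Manakov}. The lump is the classical model of a two-dimensional magnetosonic soliton (see
Petviashvili \& Pokhotelov \cite{PP}). Ruderman \cite{Ruderman} formally derived KP equations from
\eqref{Hall 1}, \eqref{Hall 2} and used them to show that fast and slow plane solitons are
transversely unstable. The second model is the equation of Zakharov \& Kuznetsov \cite{ZK}, whose
steady form
\begin{equation}
\Delta Q-Q+Q^2=0 \label{ZK}
\end{equation}
has a unique positive radial solution $Q_{\mathrm{ZK}}\in H^\infty(\R^2)$.

Lannes, Linares \& Saut \cite{LLS} and Pu \cite{Pu} justified the Zakharov-Kuznetsov equation as a
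limit of \eqref{EP}, but results of this kind hold over finite time intervals and do not produce
waves of permanent form. Exact solitary waves have been obtained in one spatial dimension, where
the problem reduces to ordinary differential equations; see Cordier \emph{et al.} \cite{Cordier}
for the Euler-Poisson system and Gavrikov \& Tayurskii \cite{GT} for Hall-MHD. Plane waves of this
type were proposed by Baumg\"{a}rtel \cite{Baumgaertel} and Stasiewicz \emph{et al.}
\cite{Stasiewicz} as models of the `magnetic holes' observed in space plasmas. In higher
dimensions Bae \& Kawagoe \cite{BK} proved that the Euler-Poisson system with $\Omega=0$ has
\emph{no} irrotational solitary waves in $L^1$. To our knowledge it has remained open whether the
solitons of \eqref{KP} and \eqref{ZK} have counterparts in \eqref{Hall 1}, \eqref{Hall 2} and
\eqref{EP}.

\subsection{Main results}

The speeds of long magnetosonic waves travelling in the $x$-direction are the roots of
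$$P(c):=c^4-(1+\beta)c^2+\alpha^2\beta.$$
We distinguish two cases.
\begin{itemize}
\item[(W)] \emph{Warm plasma, slow mode:} $\beta>0$ and $c_0$ is the smaller positive root of $P$.
Since $P(\alpha)=-\alpha^2\gamma^2$ and $P(\sqrt\beta)=-\beta\gamma^2$ are negative, this root is
simple and $c_0^2<\min(\alpha^2,\beta)$.
\item[(C)] \emph{Cold plasma, fast mode:} $p\equiv0$ and $c_0=1$.
\end{itemize}
In either case the equation
\begin{equation}
\alpha^2\varepsilon^2=\frac{(\alpha^2-c^2)P(c)}{c^2(c^2-\beta)} \label{eps Hall}
\end{equation}
determines $c=c_0+O(\varepsilon^2)$ as a smooth function of $\varepsilon$. Small positive values
of $\varepsilon$ parameterise all speeds slightly greater than $c_0$ in case (W) and all speeds
slightly less than $c_0$ in case (C).

\begin{theorem} \label{Main Hall}
Suppose that (W) or (C) holds, fix an integer $r\geq2$ and write
$$\delta_0=c_0^2-\beta, \qquad \kappa=\frac{\alpha|\delta_0|}{\gamma c_0^2}, \qquad
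A=\frac{2\alpha^2\delta_0^4}{\gamma^3c_0^2(3\delta_0^2+\gamma^2\Gamma)}.$$
For each sufficiently small $\varepsilon>0$ equations \eqref{Hall 1}, \eqref{Hall 2} have a fully
localised solitary wave whose speed is given by \eqref{eps Hall}. Its profile satisfies
$\|(\rho-1,u,B-B_0)\|_{H^r}=O(\varepsilon^{1/2})$ and
$$B=B_0-A\varepsilon^2Q_{\mathrm{KP}}(\varepsilon x,\kappa\varepsilon^2y)\,(0,0,1)
+O(\varepsilon^3), \quad
\rho=1-\frac{\gamma A}{\delta_0}\varepsilon^2Q_{\mathrm{KP}}(\varepsilon x,\kappa\varepsilon^2y)
+O(\varepsilon^3)$$
uniformly on $\R^2$.
\end{theorem}

The magnetic field is therefore weakened at the centre of the wave, while the density there is
raised in case (W) and lowered in case (C).

For the Euler-Poisson system the long-wave speed is $c_0=\alpha(1+\beta)^{1/2}$, and we
parameterise the speeds slightly greater than $c_0$ by
\begin{equation}
\varepsilon^2=\frac{\Omega^2(c^2-c_0^2)}{c^2(1+\beta-c^2)}. \label{eps EP}
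\end{equation}

\begin{theorem} \label{Main EP}
Suppose that $\alpha^2<\beta\gamma^2$, fix an integer $r\geq2$ and write
$$a_1=1+\frac{\Omega^2}{\gamma^2(1+\beta)^2}, \qquad a_2=a_1+\frac{\alpha^2}{\gamma^2}.$$
For each sufficiently small $\varepsilon>0$ system \eqref{EP} has a fully localised solitary wave
whose speed is given by \eqref{eps EP}. Its profile satisfies
$\|(\rho-1,u,\phi)\|_{H^r}=O(\varepsilon)$ and
$$\phi=\frac{2\gamma^2(1+\beta)^2}{\Omega^2(\Gamma+2)}\,\varepsilon^2
Q_{\mathrm{ZK}}\Big(\frac{\varepsilon x}{\sqrt{a_1}},\frac{\varepsilon y}{\sqrt{a_2}}\Big)
+O(\varepsilon^3), \qquad \rho=1+\phi+O(\varepsilon^3)$$
uniformly on $\R^2$.
\end{theorem}

In particular, under the hypotheses of these theorems no smallness condition in $H^r(\R^2)$,
however large $r$ may be, forces a perturbation of the uniform state to decay in
$L^\infty(\R^2)$ as $t\to\infty$. The theorems concern small-amplitude waves and make no assertion
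about stability. Nor do they cover the fast mode of a warm plasma or the Euler-Poisson system with
$\alpha^2\geq\beta\gamma^2$ (see Remarks \ref{Resonance Hall} and \ref{Resonance EP}).

\subsection{The steady problem}

Write $M=c/\alpha$. Both models are invariant under Galilean transformations parallel to $B_0$. A
\emph{steady} solution $(\rho,u,B)$ or $(\rho,u,\phi)$ with $u\to MB_0$ at infinity therefore
yields a solitary wave with speed $c$ upon replacing $x$ by $x+ct$ and $u$ by $u-MB_0$ (this is the
frame of de Hoffmann \& Teller \cite{dHT}). We seek steady solutions which have a constant
Bernoulli function and satisfy respectively
$$\curl B=\rho u-MB, \qquad\qquad \curl u+\Omega B_0=\frac{\Omega}{M}\rho u.$$
Beltrami-type conditions of this kind were used for incompressible plasmas by Mahajan \& Yoshida
\cite{MY}. They reduce each model to an Euler-Lagrange system. The key observation is that, for the
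speeds in Theorems \ref{Main Hall} and \ref{Main EP}, the determinant of its linearisation does not
vanish at any non-zero wave vector, even though the plasma supports several other modes.

We measure solutions in norms which build in the length scales of the model equation, a device used
for water waves by Buffoni, Groves, Sun \& Wahl\'{e}n \cite{BGSW}. Following the approach of
Friesecke \& Pego \cite{FP} to lattice solitary waves, we show that the rescaled inverse of the
linearised operator converges in operator norm as $\varepsilon\to0$, and then appeal to the
nondegeneracy of the model soliton. The nondegeneracy of the lump, which is due to Liu \& Wei
\cite{LW}, has been exploited in other problems by Gui \emph{et al.} \cite{Gui}, Groves \&
Wahl\'{e}n \cite{GW} and Ehrnstr\"{o}m \& Groves \cite{EG}.

Two further difficulties arise here. Firstly, the oblique field breaks the reflection symmetry in
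$y$, so that the translational kernel cannot be removed by working with even functions. We solve
the equations up to an artificial force (Section \ref{FA}) and use the translation invariance of
the Lagrangian to show that this force vanishes. Secondly, in case (C) the inverse of the
linearised operator is unbounded. We use coordinates in which the streamlines are straight; the
unknown which loses a derivative then appears in only two of the nonlinear terms, and the loss is
recovered (Lemma \ref{High}(ii)). Theorems \ref{Main Hall} and \ref{Main EP} are proved in
Sections \ref{Hall section} and \ref{EP section}.

\section{The functional-analytic setting} \label{FA}

\subsection{The model equations}

We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\R^2)$, where $r\geq2$ is an integer,
$\langle\cdot,\cdot\rangle_0$ for the $L^2$ inner product and $m(D)$ for the Fourier multiplier
with symbol $m(\xi)$. Constants denoted by $C$ or implied by the symbol $O$ are independent of
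$\varepsilon$ and of the wave vector. In this section $(m,Q)$ is either of the pairs
$$m(\xi)=\frac{\xi_1^2}{\xi_1^2+\xi_1^4+\xi_2^2},\quad Q=Q_{\mathrm{KP}};\qquad\qquad
m(\xi)=\frac{1}{1+|\xi|^2},\quad Q=Q_{\mathrm{ZK}}.$$
In both cases $Q\in H^\infty$ and
\begin{equation}
Q=m(D)Q^2, \qquad 0\leq m(\xi)\leq\min(1,|\xi|^{-1}). \label{m bound}
\end{equation}

\begin{lemma} \label{Nondegeneracy}
The operator $\varphi\mapsto m(D)(Q\varphi)$ is compact on $H^r$, and every solution
$\varphi\in H^r$ of $\varphi=2m(D)(Q\varphi)$ is a linear combination of $\partial_{X_1}Q$ and
$\partial_{X_2}Q$.
\end{lemma}
{\bf Proof.} Multiplication by $Q$ is compact $H^r\to H^{r-1}$ and $m(D)$ gains one derivative.
This proves the first assertion and shows that any solution $\varphi$ lies in $H^\infty$, so that
it is smooth and tends to zero at infinity. It solves the linearisation of \eqref{KP} or \eqref{ZK}
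at $Q$. According to Liu \& Wei \cite[Theorem 1]{LW} (whose lump is $\frac13Q_{\mathrm{KP}}$),
every smooth solution of
$$\partial_{X_1}^2(\partial_{X_1}^2\varphi-\varphi+2Q_{\mathrm{KP}}\varphi)
-\partial_{X_2}^2\varphi=0$$
which tends to zero at infinity is a linear combination of the first derivatives of
$Q_{\mathrm{KP}}$. According to Weinstein \cite{Weinstein} and Kwong \cite{Kwong}, the kernel of
$-\Delta+1-2Q_{\mathrm{ZK}}$ in $H^2$ is spanned by the first derivatives of
$Q_{\mathrm{ZK}}$.\qed

\subsection{A perturbation theorem}

\begin{theorem} \label{Perturbation}
Let $v\in\R^J$ and $l,e\in\R^{J'}$ with $l\cdot e\neq0$, and make the following assumptions.
\begin{itemize}
\item[(i)] The $\R^{J'}$-valued function $N(W,\varepsilon)$ is smooth near the origin in
$\R^J\times\R$ and is $O(|W|^2)$.
\item[(ii)] For small $\varepsilon>0$ the measurable $J\times J'$ matrices $K_\varepsilon(\xi)$
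satisfy $K_\varepsilon(-\xi)=\overline{K_\varepsilon(\xi)}$ and
$$|K_\varepsilon(\xi)-m(\xi)\,v\,l^{\mathrm T}|\leq C\varepsilon, \qquad \xi\neq0.$$
\item[(iii)] There exists $\nu\neq0$ such that $l\cdot N(av,0)=\nu a^2+O(a^3)$ as $a\to0$.
\end{itemize}
For each sufficiently small $\varepsilon>0$ there exist $W\in H^\infty(\R^2,\R^J)$ and
$\lambda\in\R^2$ with
\begin{equation}
W=K_\varepsilon(D)\big[\varepsilon^{-4}N(\varepsilon^2W,\varepsilon)
+(\lambda\cdot\nabla Q)e\big], \qquad \|W-\nu^{-1}Qv\|_r+|\lambda|\leq C\varepsilon.
\label{Fixed point}
\end{equation}
\end{theorem}
{\bf Proof.} Write $W_0=\nu^{-1}Qv$, $K_0=m\,v\,l^{\mathrm T}$ and
$$N_\varepsilon(W)=\int_0^1(1-a)\,\dd_W^2N[a\varepsilon^2W,\varepsilon](W,W)\,\dd a,$$
which equals $\varepsilon^{-4}N(\varepsilon^2W,\varepsilon)$ for $\varepsilon\neq0$. Because
$r\geq2$, this formula defines a smooth $H^r$-valued function of $(W,\varepsilon)$ for
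$\|W-W_0\|_r<1$ and small $|\varepsilon|$, with bounded derivatives. The mapping
$$F_\varepsilon(W,\lambda)=\Big(W-K_\varepsilon(D)\big[N_\varepsilon(W)
+(\lambda\cdot\nabla Q)e\big],\ \langle v\cdot W,\nabla Q\rangle_0\Big)$$
is therefore smooth on the unit ball about $(W_0,0)$ in $H^r\times\R^2$, takes values in
$H^r\times\R^2$, and differs from $F_0$ by $O(\varepsilon)$ in the $C^1$-norm. Equation
\eqref{m bound} and assumption (iii) show that $F_0(W_0,0)=0$.

Observe that $l\cdot\dd N_0[W_0](V)=Q\,\Lambda V$, where $\Lambda:\R^J\to\R$ is linear and
$\Lambda v=2$. By Lemma \ref{Nondegeneracy} the operator $T=\dd F_0[W_0,0]$ is a compact
perturbation of the identity. If $T(V,\lambda)=0$, then $V=\varphi v$ with
$$\varphi-2m(D)(Q\varphi)=(l\cdot e)\,m(D)(\lambda\cdot\nabla Q), \qquad
\langle\varphi,\nabla Q\rangle_0=0.$$
Take the inner product of the first equation with $2Q\,\lambda\cdot\nabla Q$. Since $m(D)$ is
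symmetric and $m(D)(2Q\nabla Q)=\nabla Q$, we obtain
$0=(l\cdot e)\|\lambda\cdot\nabla Q\|_0^2$. Hence $\lambda=0$, and $\varphi=0$ by Lemma
\ref{Nondegeneracy}. It follows that $T$ is invertible. For a sufficiently large constant $C$ and
all small $\varepsilon$ the mapping $\mathrm{id}-T^{-1}F_\varepsilon$ is thus a contraction of the
closed ball of radius $C\varepsilon$ about $(W_0,0)$. Its fixed point $(W,\lambda)$ satisfies
\eqref{Fixed point}, and $\dd F_\varepsilon[W,\lambda]$ is invertible.

The regularity of $W$ follows from a parameter trick (cf.\ Angenent \cite{Angenent}). Let
$F_\varepsilon^b$ be the mapping obtained by replacing $Q$ with $Q(\cdot+b)$ in the definition of
$F_\varepsilon$. It depends smoothly upon $b\in\R^2$ because $Q\in H^\infty$, so that for small $b$
it has a unique zero near $(W,\lambda)$, and this zero is a smooth function of $b$. By translation
invariance the zero is $(W(\cdot+b),\lambda)$. Hence $b\mapsto W(\cdot+b)$ is smooth with values in
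$H^r$, that is $W\in H^\infty$.\qed

In both applications the coefficient $\nu$ is found from the following calculation, which is given
in Appendix A.

\begin{proposition} \label{Coefficient}
Suppose that $\delta:=c^2-p'(1)\neq0$, let $\rho(q)$ be the solution near $1$ of
$$\frac{c^2}{2\rho^2}+h(\rho)+\frac12\Big(M\gamma+\frac qM\Big)^2=\frac{M^2}{2}$$
for small $q$, and set $G(q)=\rho(q)(\gamma+M^{-2}q)$. Then
$$G'(0)=\frac{\gamma^2}{\delta}+\frac1{M^2}, \qquad
G''(0)=\frac\gamma\delta\Big(3G'(0)+\frac{\gamma^2\Gamma}{\delta^2}\Big).$$
\end{proposition}

\section{Magnetosonic waves} \label{Hall section}

\subsection{Streamline coordinates}

We use independent variables $(x,s)$, where $s$ labels the streamlines $y=Y(x,s)$; the unknowns
$\theta$ and $\tau=1+\eta$ below will be $Y_x$ and $Y_s$. For $U=(\eta,\theta,q,b_1,b_2)$ near the
origin in $\R^5$ define
$$B=(\alpha+b_1,\,b_2,\,\gamma+q), \qquad
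u=\Big(\frac{c}{\rho\tau},\,\frac{c\theta}{\rho\tau},\,M\gamma+\frac qM\Big),$$
where $\rho$ is the solution near $1$ of Bernoulli's equation
\begin{equation}
\tfrac12|u|^2+h(\rho)=\tfrac12M^2. \label{Bernoulli}
\end{equation}
This solution is a smooth function of $(U,c)$ because $\delta=c^2-\beta$ does not vanish near
$c=c_0$. Notice that \emph{in case (C) the product $\rho\tau$, and hence $u$, is independent of
$\eta$}. Writing $f=\tau\rho u_3B_1-cB_3$, we consider the system
\begin{gather}
\eta_x=\theta_s, \qquad q_s=c-M\tau B_1, \qquad q_x=M(B_2-\theta B_1), \label{S1}\\
(cu_2)_x+p(\rho)_s=f+\zeta, \label{S2}\\
(\tau B_1B_2)_x+\big(B_2(B_2-\theta B_1)-\tfrac12|B|^2\big)_s=f+\zeta, \label{S3}
\end{gather}
in which $\zeta$ is an artificial force. In the next two lemmata $U,\zeta\in H^\infty$ solve
\eqref{S1}--\eqref{S3} and $U$ is small in $L^\infty$.

\begin{lemma} \label{Identities}
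The solution satisfies
\begin{equation}
(\tau B_2)_x-(B_1+\theta B_2)_s-\tau(\rho u_3-MB_3)=\frac{\zeta}{B_1} \label{Ampere}
\end{equation}
and
\begin{equation}
\int_{\R^2}\frac{\zeta q_x}{B_1}\,\dd x\,\dd s=\int_{\R^2}\frac{\zeta q_s}{B_1}\,\dd x\,\dd s=0.
\label{Noether}
\end{equation}
\end{lemma}
{\bf Proof.} Equations \eqref{S1} imply that
\begin{equation}
(\tau B_1)_x+(B_2-\theta B_1)_s=0. \label{div B}
\end{equation}
The left-hand side of \eqref{S3} is therefore
$$B_1(\tau B_{2x}-\theta B_{2s}-B_{1s})-B_3q_s
=B_1\big((\tau B_2)_x-(B_1+\theta B_2)_s+M\tau B_3\big)-cB_3,$$
and subtracting $f$ gives \eqref{Ampere}.

Introduce the Lagrangian
$$\ell=\tau p(\rho)+cu_1(1+\theta^2)+\tfrac12\tau(B_3^2-B_1^2-B_2^2),$$
regarded as a function of $Z=(\eta,\theta,q_x,q_s,q)$ by means of the relations
$B_1=(c-q_s)/(M\tau)$ and $B_2=\theta B_1+q_x/M$. It follows from \eqref{Bernoulli} and
$\tau\rho u_1=c$ that
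$$\dd\big(\tau p+cu_1(1+\theta^2)\big)=p\,\dd\eta+cu_2\,\dd\theta-\tau\rho u_3\,\dd u_3,$$
whence
\begin{gather*}
\ell_\eta=p+\tfrac12|B|^2-B_2(B_2-\theta B_1), \qquad \ell_\theta=cu_2-\tau B_1B_2,\\
M\ell_{q_x}=-\tau B_2, \qquad M\ell_{q_s}=B_1+\theta B_2, \qquad M\ell_q=-\tau(\rho u_3-MB_3).
\end{gather*}
The difference of \eqref{S2} and \eqref{S3}, and equation \eqref{Ampere}, thus read
$$(\ell_\theta)_x+(\ell_\eta)_s=0, \qquad
\ell_q-(\ell_{q_x})_x-(\ell_{q_s})_s=\frac{\zeta}{MB_1}.$$
Since $\ell_q(0)=0$, these equations also hold for
$\tilde\ell(Z)=\ell(Z)-\ell(0)-\dd\ell[0](Z)$, and $\tilde\ell(Z)\in W^{1,1}(\R^2)$. Integrating
by parts and using $\eta_x=\theta_s$, we find that
$$0=\int_{\R^2}\partial_x\tilde\ell(Z)
=\int_{\R^2}\Big\{-\theta\big((\tilde\ell_\theta)_x+(\tilde\ell_\eta)_s\big)
+q_x\big(\tilde\ell_q-(\tilde\ell_{q_x})_x-(\tilde\ell_{q_s})_s\big)\Big\}
=\int_{\R^2}\frac{\zeta q_x}{MB_1}.$$
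The calculation for $\partial_s\tilde\ell(Z)$ is the same, with the factors $\theta$, $q_x$
replaced by $\eta$, $q_s$.\qed

\begin{lemma} \label{Reconstruction}
Suppose that $\zeta=0$ and define $Y$ by $Y_x=\theta$, $Y_s=\tau$, $Y(0,0)=0$. The mapping
$(x,s)\mapsto(x,y)=(x,Y(x,s))$ is a diffeomorphism of $\R^2$, and as functions of $(x,y)$ the
fields $\rho$, $u$, $B$ form a steady solution of \eqref{Hall 1}, \eqref{Hall 2} with
$(\rho-1,u-MB_0,B-B_0)\in H^\infty$.
\end{lemma}
{\bf Proof.} The function $Y$ exists because $\eta_x=\theta_s$, and the mapping is a diffeomorphism
because $\tau$ is uniformly close to $1$. The derivatives in the physical variables are
\begin{equation}
\partial_1=\partial_x-\theta\tau^{-1}\partial_s, \qquad \partial_2=\tau^{-1}\partial_s,
\label{Chain rule}
\end{equation}
so that the change of variable preserves $H^\infty$. Furthermore
$$\tau(\partial_1F_1+\partial_2F_2)=(\tau F_1)_x+(F_2-\theta F_1)_s, \qquad
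u\cdot\nabla=u_1\partial_x.$$
Hence $\dv(\rho u)=0$ by the definition of $u$, and $\dv B=0$ by \eqref{div B}. Equations
\eqref{S1} and \eqref{Ampere} show that
$$\curl B=(\partial_2q,\,-\partial_1q,\,\partial_1B_2-\partial_2B_1)=\rho u-MB.$$
In particular $u-\rho^{-1}\curl B$ is parallel to $B$, so that \eqref{Hall 2} holds, and
$\curl B\times B=\rho u\times B$. It remains to show that
$E:=\rho u\cdot\nabla u+\nabla p-\rho u\times B$ vanishes. We have that
$$\tau E_2=(cu_2)_x+p_s-f=0, \qquad E_3=\rho u_1\big(M^{-1}q_x-B_2+\theta B_1\big)=0$$
and $u\cdot E=\rho u\cdot\nabla(\frac12|u|^2+h)=0$, so that $E=0$ because $u_1\neq0$.\qed

\subsection{The linear problem}

Define
$$\mu=1-\frac1{M^2}-\frac{\gamma^2}\delta=\frac{P(c)}{c^2\delta},$$
so that $\mu(\alpha^2-c^2)=\alpha^2\varepsilon^2$ and $\mu=O(\varepsilon^2)$. The parts of $\rho-1$
and $f$ which are linear in $U$ are respectively
$$\sigma=\frac{\gamma q-c^2\eta}{\delta}, \qquad
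f_1=M\gamma b_1-\frac{c\gamma\beta}{\delta}\eta-c\mu q.$$
Equations \eqref{S1}--\eqref{S3} may therefore be written as
\begin{gather}
\eta_x=\theta_s, \qquad q_s+c\eta+Mb_1=n_1, \qquad q_x+c\theta-Mb_2=n_2, \label{L1}\\
c^2\theta_x+\beta\sigma_s-f_1=\partial_xn_3+\partial_sn_4+n_7, \label{L2}\\
\alpha b_{2x}-\alpha b_{1s}-\gamma q_s-f_1=\partial_xn_5+\partial_sn_6+n_7, \label{L3}
\end{gather}
where $n=n(U)+(0,\ldots,0,\zeta)$ and the functions
\begin{gather*}
n_1(U)=-M\eta b_1, \qquad n_2(U)=-M\theta b_1, \qquad n_3(U)=c^2\theta-cu_2,\\
n_4(U)=\beta\sigma-p(\rho)+p(1), \qquad n_5(U)=\alpha b_2-\tau B_1B_2,\\
n_6(U)=\tfrac12(b_1^2+b_2^2+q^2)-B_2(B_2-\theta B_1), \qquad n_7(U)=f-f_1
\end{gather*}
are smooth in $(U,\varepsilon)$ and $O(|U|^2)$.

In this subsection we replace $(\partial_x,\partial_s)$ by $(\i k_1,\i k_2)$ and treat
\eqref{L1}--\eqref{L3} as an algebraic system for $U\in{\mathbb C}^5$ with arbitrary data
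$n\in{\mathbb C}^7$. Let $m$ be the KP symbol and write
$$k=(\varepsilon\xi_1,\kappa\varepsilon^2\xi_2), \qquad v=(0,0,1,0,0), \qquad
l\cdot n=\frac{\alpha^2-c_0^2}{\alpha^2c_0}(n_7+\gamma n_1).$$
Note that \eqref{m bound} implies
\begin{equation}
|k|\,m(\xi)\leq C\varepsilon. \label{km}
\end{equation}

\begin{lemma} \label{Low}
For small $\varepsilon>0$ and $k\neq0$ the system \eqref{L1}--\eqref{L3} has a unique solution $U$.
For each $R\geq1$ there is a constant $C_R$ such that
$$|\varepsilon^2U-m(\xi)(l\cdot n)v|\leq C_R\,\varepsilon|n|, \qquad 0<|k|\leq R.$$
\end{lemma}
{\bf Proof.} Equations \eqref{L1} state that
\begin{equation}
\theta=\i k_1Y, \quad \eta=\i k_2Y, \quad Mb_1=n_1-\i k_2(q+cY), \quad Mb_2=\i k_1(q+cY)-n_2
\label{Elimination}
\end{equation}
for a unique $Y\in{\mathbb C}$. Substituting these formulae into the difference of \eqref{L3} and
\eqref{L2}, and into \eqref{L3} divided by $c$, we obtain
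\begin{equation}
\begin{pmatrix}L_{11}&L_{12}\\ \overline{L_{12}}&L_{22}\end{pmatrix}
\begin{pmatrix}Y\\q\end{pmatrix}=\begin{pmatrix}g_1\\ n_\star+g_2\end{pmatrix}, \qquad
n_\star=\frac{n_7+\gamma n_1}{c}, \quad |g_1|+|g_2|\leq C|k||n|, \label{Two by two}
\end{equation}
where $g_1$, $g_2$ are linear functions of $n$ and
$$L_{11}=c^2\Big(k_1^2-\frac\beta\delta k_2^2\Big)-\alpha^2|k|^2, \quad
L_{12}=-\frac{\alpha^2}{c}|k|^2-\frac{\i\gamma c^2}{\delta}k_2, \quad
L_{22}=\mu-\frac{\alpha^2}{c^2}|k|^2.$$
The determinant of this matrix is $-\DD$, where
\begin{equation}
\DD=\alpha^2\varepsilon^2k_1^2+ak_2^2+\alpha^2|k|^2\Big(k_1^2-\frac\beta\delta k_2^2\Big), \qquad
a=\frac{\gamma^2c^4}{\delta^2}+\mu\Big(\alpha^2+\frac{\beta c^2}\delta\Big). \label{Determinant}
\end{equation}
Here $a=\alpha^2\kappa^{-2}+O(\varepsilon^2)$, while $-\beta/\delta$ is positive in case (W) and
zero in case (C). Hence $\DD>0$ for $k\neq0$, which proves the first assertion.

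Now suppose that $0<|k|\leq R$, allow constants to depend upon $R$ and put
$$\omega=\varepsilon|k|+|k|^2+|k_2|, \qquad
\DD_0=\alpha^2(\varepsilon^2k_1^2+k_1^4+\kappa^{-2}k_2^2).$$
Observe that $\DD,\DD_0\geq\omega^2/C$ and
$$|L_{12}|+|k||L_{22}|\leq C\omega, \qquad L_{11}=(c^2-\alpha^2)k_1^2+O(k_2^2), \qquad
\frac{|k|}{\omega}\leq\frac1\varepsilon.$$
Cramer's rule therefore yields $|Y|\leq C|n|/\omega$ and
$$q=\frac{(\alpha^2-c^2)k_1^2}{\DD}\,n_\star
+O\Big(\frac{k_2^2+|k|^3+\omega|k|}{\omega^2}|n|\Big)
=\frac{(\alpha^2-c^2)k_1^2}{\DD}\,n_\star+O(\varepsilon^{-1}|n|).$$
In particular $|k|(|Y|+|q|)\leq C\varepsilon^{-1}|n|$, so that $\eta$, $\theta$, $b_1$, $b_2$ are
$O(\varepsilon^{-1}|n|)$ by \eqref{Elimination}. Finally,
$\DD-\DD_0=O((\varepsilon^2+|k|^2)k_2^2)$, whence
$$\Big|\frac{k_1^2}{\DD}-\frac{k_1^2}{\DD_0}\Big|
\leq C\,\frac{(\varepsilon^2+|k|^2)k_1^2}{\omega^2}\,\frac{k_2^2}{\omega^2}\leq C, \qquad
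|c-c_0|\frac{k_1^2}{\DD}\leq C.$$
We may thus replace $\DD$ by $\DD_0$ and $c$ by $c_0$ in the formula for $q$, and the result
follows because $\varepsilon^2\alpha^2k_1^2/\DD_0=m(\xi)$.\qed

The two cases differ at large wave numbers. Write $U'=(\theta,q,b_1,b_2)$ and
$\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$.

\begin{lemma} \label{High}
There exists $R\geq1$ such that the following estimates hold for $|k|\geq R$ and small
$\varepsilon$.
\begin{itemize}
\item[(i)] In case (W) one has that $|U|\leq C|n|$.
\item[(ii)] In case (C), with $n_4=0$, one has that
$\langle k_1\rangle|\eta|+\langle k\rangle|U'|\leq C\NN$, where
$$\NN=\langle k_1\rangle(|n_1|+|n_5|)+\langle k\rangle(|n_2|+|n_3|+|n_6|+|n_7|).$$
\end{itemize}
\end{lemma}
{\bf Proof.} In case (W) we have that $\DD\geq|k|^4/C$ and $|L_{ij}|\leq C|k|^2$ for $|k|\geq1$.
It follows from \eqref{Two by two} that $|Y|+|q|\leq C|n|/|k|$, and \eqref{Elimination} gives (i).
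Part (ii) is proved in Appendix B.\qed

\begin{remark} \label{Resonance Hall}
For the fast mode of a warm plasma $\beta/\delta$ is positive, so that
$\DD(0,k_2)=k_2^2(a-\alpha^2\beta k_2^2/\delta)$ changes sign. A lump would then be in resonance
with linear waves, and our method does not apply.
\end{remark}

\subsection{Proof of Theorem \ref{Main Hall}}

Write $X=(\varepsilon x,\kappa\varepsilon^2s)$ and $Q=Q_{\mathrm{KP}}$. We construct a matrix
$K(k)$ and a function $N$ such that every solution $w\in H^\infty$ of
\begin{equation}
w=K(D)\big[N(w,\varepsilon)+\varepsilon^4(\lambda\cdot\nabla Q)(X)\,e\big] \label{Unscaled}
\end{equation}
yields a solution of \eqref{S1}--\eqref{S3}; here $e$ is the unit vector corresponding to $n_7$.
The substitution $w=\varepsilon^2W(X)$ converts \eqref{Unscaled} into the equation in
\eqref{Fixed point} with $K_\varepsilon(\xi)=\varepsilon^2K(k)$.

\medskip
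\emph{Step 1: the warm case.} Take $w=U$ and $N=n(U)$, and let $K(k)$ be the solution matrix of
\eqref{L1}--\eqref{L3}. The estimate in assumption (ii) of Theorem \ref{Perturbation} follows from
Lemma \ref{Low} for $|k|\leq R$, and from Lemma \ref{High}(i) and \eqref{km} for $|k|\geq R$. The
symmetry $K(-k)=\overline{K(k)}$ holds because the differential equations have real coefficients.
A solution of \eqref{Unscaled} solves \eqref{S1}--\eqref{S3} with
$\zeta=\varepsilon^4(\lambda\cdot\nabla Q)(X)$.

\medskip
\emph{Step 2: the cold case.} Here $n_4(U)=0$, and we omit this component. The functions $n_2$,
$n_3$, $n_6$, $n_7$ depend only upon $U'$, because $u$ and $\tau\rho$ are independent of $\eta$. We
adjoin the derivatives controlled by Lemma \ref{High}(ii) as new unknowns, writing
$w=(U,U^x,U^s)\in\R^5\times\R^5\times\R^4$. Let $N(w,\varepsilon)\in\R^{16}$ have the components
$$n_j(U), \quad n_j^x=\dd n_j[U](U^x) \quad (j\neq4), \qquad\quad
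n_j^s=\dd n_j[U'](U^s) \quad (j=2,3,6,7);$$
this function satisfies assumption (i). For an arbitrary vector $N\in{\mathbb C}^{16}$ with
components $n_j$, $n_j^x$, $n_j^s$ define
$$\tilde n_j=\frac{n_j-\i k_1n_j^x}{1+k_1^2} \quad (j=1,5), \qquad
\tilde n_j=\frac{n_j-\i k_1n_j^x-\i k_2n_j^s}{1+|k|^2} \quad (j=2,3,6,7)$$
and $K(k)N=(U,\i k_1U,\i k_2U')$, where $U$ solves \eqref{L1}--\eqref{L3} with data $\tilde n$.
Extend $v$, $l$ and $e$ by zero to the new components.

Observe that $|\tilde n|\leq C|N|$ and $|\tilde n-n|\leq C|k||N|$, and that the quantity $\NN$
formed from $\tilde n$ is at most $C|N|$. For $|k|\leq R$ the estimate in assumption (ii) therefore
follows from Lemma \ref{Low} and \eqref{km}. For $|k|\geq R$ Lemma \ref{High}(ii) gives
$|K(k)|\leq C$, and the estimate again follows from \eqref{km}.

A solution of \eqref{Unscaled} has $U^x=U_x$ and $U^s=U'_s$ by the definition of $K$. The chain
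rule then shows that $n_j^x$ and $n_j^s$ are the derivatives of $n_j(U)$, so that the operation
$N\mapsto\tilde n$ applied to $N(w,\varepsilon)$ returns $n(U)$. Hence $U$ solves
\eqref{S1}--\eqref{S3} with
$$\zeta=\varepsilon^4(1-\partial_x^2-\partial_s^2)^{-1}\big[(\lambda\cdot\nabla Q)(X)\big].$$

\medskip
\emph{Step 3: the coefficient $\nu$.} At $U=qv$ we have that $n_1=0$ and $f=c(G(q)-\gamma-q)$,
where $G$ is defined in Proposition \ref{Coefficient}. For $c=c_0$ the equation $\mu=0$ gives
$G'(0)=1$ and $\alpha^2-c_0^2=-\gamma^2c_0^2/\delta_0$. In both cases assumption (iii) thus holds
with
$$\nu=\frac{\alpha^2-c_0^2}{2\alpha^2}G''(0)
=-\frac{\gamma^3c_0^2(3\delta_0^2+\gamma^2\Gamma)}{2\alpha^2\delta_0^4}=-\frac1A.$$

\medskip
\emph{Step 4: removal of the force.} Theorem \ref{Perturbation} now yields a solution
$U\in H^\infty$ of \eqref{S1}--\eqref{S3} which, as a function of $X$, satisfies
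\begin{equation}
\|\varepsilon^{-2}U+AQv\|_r\leq C\varepsilon, \qquad
\|\varepsilon^{-4}\zeta-\lambda\cdot\nabla Q\|_0\leq C\varepsilon^2|\lambda|. \label{Final}
\end{equation}
In particular $U=O(\varepsilon^2)$ uniformly. Writing \eqref{Noether} in the variable $X$ and using
\eqref{Final}, we find that
$$\langle\lambda\cdot\nabla Q,\partial_{X_j}Q\rangle_0=O(\varepsilon|\lambda|), \qquad j=1,2.$$
The functions $\partial_{X_1}Q$, $\partial_{X_2}Q$ are linearly independent, so that $\lambda=0$
for small $\varepsilon$. Hence $\zeta=0$, and Lemma \ref{Reconstruction} provides a steady solution
and thus a solitary wave with speed $c$.

\medskip
\emph{Step 5: the estimates.} According to \eqref{Final} the $H^r$-norm of $U$ as a function of
$(x,s)$ is $O(\varepsilon^{1/2})$. By \eqref{Chain rule} the same is true of
$(\rho-1,u-MB_0,B-B_0)$ as a function of $(x,y)$. Furthermore
$$q=-A\varepsilon^2Q(X)+O(\varepsilon^3), \qquad \eta,\theta,b_1,b_2=O(\varepsilon^3), \qquad
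\rho=1+\frac{\gamma q}{\delta_0}+O(\varepsilon^3)$$
uniformly. It follows that $|y-s|\leq C\varepsilon^3(|x|+|s|)$, so that the points $X$ and
$(\varepsilon x,\kappa\varepsilon^2y)$ differ by $O(\varepsilon^3|X|)$. Since
$|\nabla Q(X)|\leq C(1+|X|)^{-3}$, the values of $Q$ at these points differ by
$O(\varepsilon^3)$.\qed

\section{Ion-acoustic waves} \label{EP section}

\subsection{The reduced equations}

The hypothesis $\alpha^2<\beta\gamma^2$ is equivalent to $c_0^2<\beta$, so that $d:=\beta-c^2$ is
positive near $c=c_0$. Our unknowns are $\phi$ and a stream function $\chi$. For
$w=(\chi,\phi,\chi_x,\chi_y)$ near the origin define
$$u=\Big(\frac{c+\chi_y}{\rho},\,-\frac{\chi_x}{\rho},\,M\gamma+\frac{\Omega\chi}{M}\Big),$$
where $\rho$ is the solution near $1$ of
\begin{equation}
\tfrac12|u|^2+h(\rho)+\phi=\tfrac12M^2; \label{Bernoulli EP}
\end{equation}
it is a smooth function of $(w,c)$ because $d\neq0$. Consider the system
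\begin{equation}
u_{2x}-u_{1y}+\Omega\gamma-\frac\Omega M\rho u_3=\zeta, \qquad -\Delta\phi+\e^\phi-\rho=0.
\label{Reduced EP}
\end{equation}

\begin{lemma} \label{EP identities}
Suppose that $\chi,\phi,\zeta\in H^\infty$ solve \eqref{Reduced EP} and that $w$ is small in
$L^\infty$. Then $\int_{\R^2}\zeta\nabla\chi=0$. If $\zeta=0$, then $(\rho,u,\phi)$ is a steady
solution of \eqref{EP}.
\end{lemma}
{\bf Proof.} Set
$\ell=p(\rho)+\rho(u_1^2+u_2^2)+\Omega\gamma\chi+\e^\phi+\frac12|\nabla\phi|^2$. Using
\eqref{Bernoulli EP}, one finds that
$$\ell_{\chi_x}=-u_2, \qquad \ell_{\chi_y}=u_1, \qquad
\ell_\chi=\Omega\gamma-\frac\Omega M\rho u_3, \qquad \ell_\phi=\e^\phi-\rho.$$
The left-hand sides of \eqref{Reduced EP} are thus the Euler-Lagrange expressions of $\ell$. They
are also those of the function $\tilde\ell$ obtained by removing the affine part of $\ell$, because
$\ell_\chi$ and $\ell_\phi$ vanish at the origin. An integration by parts gives
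$0=\int_{\R^2}\nabla\tilde\ell=\int_{\R^2}\zeta\nabla\chi$.

Clearly $\dv(\rho u)=0$. The first two components of the equation
$\curl u+\Omega B_0=\Omega\rho u/M$ follow from the definition of $u$, and the third is the first
equation in \eqref{Reduced EP} with $\zeta=0$. Together with \eqref{Bernoulli EP} this equation
implies that $u\cdot\nabla u+\nabla h+\nabla\phi=-u\times\curl u=\Omega\,u\times B_0$.\qed

The linear part of $\rho-1$ is $\sigma=-(c\chi_y+\gamma\Omega\chi+\phi)/d$, and \eqref{Reduced EP}
takes the form
\begin{equation}
-\Delta\chi-\frac{\Omega^2}{M^2}\chi+c\sigma_y-\gamma\Omega\sigma
=\partial_xn_1+\partial_yn_2+n_3, \qquad -\Delta\phi+\phi-\sigma=n_4, \label{Linear EP}
\end{equation}
where $n=N(w,\varepsilon)+(0,0,\zeta,0)$ and $N$ consists of the nonlinear parts of $-u_2$, $u_1$,
$-\ell_\chi$ and $-\ell_\phi$.

\subsection{Proof of Theorem \ref{Main EP}}

Let $m$ be the Zakharov-Kuznetsov symbol and write
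$$k_j=\frac{\varepsilon\xi_j}{\sqrt{a_j}}, \qquad \varpi=\frac{\Omega}{\gamma(1+\beta)}, \qquad
v=(1,-\varpi,0,0), \qquad l=(0,0,1,-\varpi).$$

\begin{lemma} \label{EP symbol}
For small $\varepsilon>0$, all $k\in\R^2$ and all $n\in{\mathbb C}^4$ the Fourier transform of
\eqref{Linear EP} has a unique solution, and $w=(\chi,\phi,\i k_1\chi,\i k_2\chi)$ satisfies
$|\varepsilon^2w-m(\xi)(l\cdot n)v|\leq C\varepsilon|n|$.
\end{lemma}
{\bf Proof.} With $z=\gamma\Omega+\i ck_2$ the system is equivalent to
$$\phi=\frac{d\,n_4-z\chi}{1+d\langle k\rangle^2}, \qquad
S\chi=\i k_1n_1+\i k_2n_2+n_3-\frac{\bar z\,n_4}{1+d\langle k\rangle^2},$$
where
$$S(k)=|k|^2-\frac{\Omega^2\alpha^2}{c^2}
+\frac{\gamma^2\Omega^2+c^2k_2^2}{d+\langle k\rangle^{-2}}.$$
Equation \eqref{eps EP} states that $S(0)=\varepsilon^2$. Since $d>0$ the last term in $S$ is
smallest at $k=0$, so that
$$S\geq\varepsilon^2+|k|^2\geq2\varepsilon|k|.$$
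Because $1+d=\gamma^2(1+\beta)+O(\varepsilon^2)$, the quotient $z/(1+d\langle k\rangle^2)$ is
bounded and equal to $\varpi+O(\varepsilon^2+|k|)$. It follows that
$$\chi=\frac{l\cdot n}{S}+O(\varepsilon^{-1}|n|), \qquad |k||\chi|\leq C\varepsilon^{-1}|n|, \qquad
\phi=-\varpi\chi+O(\varepsilon^{-1}|n|).$$
Finally, let $S_0=\varepsilon^2+a_1k_1^2+a_2k_2^2=\varepsilon^2/m(\xi)$. For $|k|\leq1$ Taylor's
theorem gives $S-S_0=O(\varepsilon^2|k|^2+|k|^4)$, while $S,S_0\geq1$ for $|k|\geq1$. Hence
$|S^{-1}-S_0^{-1}|\leq C$ for all $k$.\qed

It remains to compute $\nu$. Take $c=c_0$ and let $V(\chi,\phi)$ be the restriction of $\ell$ to
$\nabla\chi=\nabla\phi=0$. The Hessian of $V$ at the origin is the matrix of \eqref{Linear EP} at
$k=0$, whose kernel contains $(1,-\varpi)$. Therefore
$$l\cdot N(av,0)=-\frac{\dd}{\dd a}V(a,-\varpi a).$$
Since $V_{\phi\phi}(0)=1+1/d>0$, the equation $V_\phi=0$ has a solution
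$\phi=\Phi(\chi)=-\varpi\chi+O(\chi^2)$, and $V(a,-\varpi a)=V(a,\Phi(a))+O(a^4)$. On this curve
$\phi=\log\rho$, so that \eqref{Bernoulli EP} is the equation in Proposition \ref{Coefficient} with
$q=\Omega\chi$ and $p(\rho)$ replaced by $p(\rho)+\rho$. With the corresponding function $G$ we
have that
$$\frac{\dd}{\dd a}V(a,\Phi(a))=\Omega\big(\gamma-G(\Omega a)\big).$$
For the modified pressure $\delta=-\gamma^2(1+\beta)$, $G'(0)=0$ and $\Gamma$ is replaced by
$\Gamma+2$, whence
$$\nu=\tfrac12\Omega^3G''(0)=-\frac{\Omega^3(\Gamma+2)}{2\gamma^3(1+\beta)^3}\neq0.$$

We now apply Theorem \ref{Perturbation} with $Q=Q_{\mathrm{ZK}}$ and $e=(0,0,1,0)$, taking for
$K_\varepsilon$ the matrix of the mapping $n\mapsto\varepsilon^2w$ in Lemma \ref{EP symbol}. We
obtain $\chi,\phi\in H^\infty$ which solve \eqref{Reduced EP} with
$\zeta=\varepsilon^4(\lambda\cdot\nabla Q)(X)$, where
$X=(\varepsilon x/\sqrt{a_1},\varepsilon y/\sqrt{a_2})$, and which satisfy
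$$\|\varepsilon^{-2}w-\nu^{-1}Qv\|_r\leq C\varepsilon$$
as functions of $X$. The identity $\int_{\R^2}\zeta\nabla\chi=0$ gives
$\langle\lambda\cdot\nabla Q,\nabla Q\rangle_0=O(\varepsilon|\lambda|)$, so that $\lambda=0$ for
small $\varepsilon$. Lemma \ref{EP identities} thus provides a steady solution, and hence a
solitary wave with speed $c$. The $H^r$-norm of $w$ as a function of $(x,y)$ is $O(\varepsilon)$,
and
$$\phi=-\varpi\nu^{-1}\varepsilon^2Q(X)+O(\varepsilon^3), \qquad
\rho-1=\sigma+O(\varepsilon^4)=\phi+O(\varepsilon^3)$$
uniformly; these are the stated estimates.\qed

\begin{remark} \label{Resonance EP}
If $\alpha^2>\beta\gamma^2$, then $-1<d<0$, and the function $(1+d\langle k\rangle^2)S(k)$, which
is a multiple of the determinant of \eqref{Linear EP}, changes sign on the $k_1$-axis. There is
again a resonance with linear waves, and our method does not apply.
\end{remark}

\appendix
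\section*{Appendix A: Proof of Proposition \ref{Coefficient}}

The function $H(\rho)=\frac12c^2\rho^{-2}+h(\rho)$ satisfies
$$H'(1)=-\delta, \qquad H''(1)=3c^2+p''(1)-p'(1)=3\delta+\Gamma.$$
Differentiating the equation $H(\rho)+\gamma q+\frac12M^{-2}q^2=H(1)$ twice at $q=0$, we find that
$$\rho'(0)=\frac\gamma\delta, \qquad
\rho''(0)=\frac1\delta\Big((3\delta+\Gamma)\frac{\gamma^2}{\delta^2}+\frac1{M^2}\Big).$$
The result follows from the formulae $G'(0)=\gamma\rho'(0)+M^{-2}$ and
$G''(0)=\gamma\rho''(0)+2M^{-2}\rho'(0)$.\qed

\section*{Appendix B: Proof of Lemma \ref{High}(ii)}

Here $\beta=0$ and $f_1=M\gamma b_1-c\mu q$. We suppose that $|k|\geq R\geq1$, write $b=(b_1,b_2)$
and use constants which are independent of $R$. Equations \eqref{L1} and \eqref{L3} give
respectively
\begin{align*}
k_1b_1+k_2b_2&=M^{-1}(k_1n_1-k_2n_2)=O(\NN),\\
k_1b_2-k_2b_1&=\frac\gamma\alpha k_2q+O(|b|+|q|+\NN).
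\end{align*}
Solving for $b$, and choosing $R$ large enough to absorb the term $O(|b|/|k|)$, we obtain
\begin{equation}
b=\frac{\gamma k_2q}{\alpha|k|^2}(-k_2,k_1)+O\Big(\frac{|q|+\NN}{|k|}\Big). \label{b formula}
\end{equation}
Next substitute $c\theta=n_2+Mb_2-\i k_1q$ into \eqref{L2}. The result is
$$ck_1^2q+\i cMk_1b_2-M\gamma b_1+c\mu q=\i k_1(n_3-cn_2)+n_7
=O\Big(\frac{\langle k_1\rangle\NN}{|k|}\Big),$$
and in view of \eqref{b formula} and the estimate $\mu=O(\varepsilon^2)$ it implies that
$$\Big(ck_1^2+\frac{M\gamma^2}{\alpha}\frac{k_2^2}{|k|^2}\Big)|q|
\leq C\Big(\varepsilon^2+\frac{\langle k_1\rangle^2}{|k|}\Big)|q|
+C\frac{\langle k_1\rangle\NN}{|k|}.$$
Because $k_1^2+k_2^2/|k|^2\geq\max(1,k_1^2)$ for $|k|\geq1$, the coefficient on the left-hand side
is at least $\langle k_1\rangle^2/C$. The first term on the right-hand side can therefore be
absorbed when $R$ is large and $\varepsilon$ is small, so that
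$$|q|\leq\frac{C\NN}{\langle k_1\rangle|k|}.$$
Equation \eqref{b formula} now gives $|b|\leq C\NN/|k|$, and \eqref{L1} shows that
$$|\theta|\leq C(|n_2|+|b|+|k_1||q|)\leq\frac{C\NN}{|k|}, \qquad
|\eta|\leq C(|n_1|+|b|+|k_2||q|)\leq\frac{C\NN}{\langle k_1\rangle}.\eqno{\Box}$$

\end{document}
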